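\documentclass[11pt]{amsart}

\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Dy}{\mathcal{D}}
\newcommand{\Hm}{\mathcal{H}^1}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\loc}{loc}

\begin{document}

\title[Sobolev homeomorphic extensions by coning]{Sobolev homeomorphic
extensions\\ to the ball by coning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46E35; Secondary 30C35}
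\keywords{Sobolev homeomorphisms, Sobolev extensions, Alexander trick,
Riemann map}

\begin{abstract}
Hencl, Koski and Onninen proved that a self-homeomorphism of the unit sphere
in $\R^3$ extends to a $W^{1,q}$-homeomorphism of the ball if the lengths of
the images of the dyadic grid curves satisfy a summability condition. We give
a short proof. The key fact is that a Jordan domain with rectifiable boundary
can be shrunk to a point through embeddings with uniform Lipschitz bounds.
This makes the cone construction available in the image of each dyadic
square. The grid and its image are used as they are, and the resulting map
needs no correction to become injective.
\end{abstract}

\maketitle

\section{Introduction}

We write $\B$ for the open unit ball of $\R^3$, $\Sp$ for its boundary, and
$\D$ for the open unit disk in $\C$. Hencl, Koski and Onninen~\cite{HKO}
raised the following problem.

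\begin{question}
\emph{Let $1\le q<\infty$. If a homeomorphism $\varphi\colon\Sp\to\Sp$ has a
continuous extension in $W^{1,q}(\B,\R^3)$, can this extension be chosen to
be a homeomorphism of $\overline\B$?}
\end{question}

When injectivity is not required and $q>1$, the admissible boundary values are
described by Gagliardo's trace theorem~\cite{Ga}. For the disk the
corresponding question has a positive answer, because harmonic and
$q$-harmonic extensions of circle homeomorphisms are injective;
see~\cite{KO}, and~\cite{KOX,KLZZ} for general Jordan targets. In space the
harmonic extension may fail to be injective~\cite{La}.

The main result of~\cite{HKO} is a sufficient condition. To state it, let
$\Sigma=\partial[0,1]^3$ and let $\Dy_k$ be the family of the $6\cdot4^k$
closed dyadic squares of side $2^{-k}$ in the faces of $\Sigma$. A
\emph{dyadic decomposition of $\Sp$} is the image of these families under a
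bi-Lipschitz homeomorphism $\Phi\colon\Sigma\to\Sp$.

\begin{theorem}\label{thm:main}
Let $1\le q<\infty$, let $\Phi\colon\Sigma\to\Sp$ be a bi-Lipschitz
homeomorphism, and let $\varphi\colon\Sp\to\Sp$ be a homeomorphism with
\begin{equation}\label{eq:sum}
\sum_{k=1}^\infty 2^{k(q-3)}\sum_{Q\in\Dy_k}
\big[\Hm\big(\varphi(\Phi(\partial Q))\big)\big]^q<\infty .
\end{equation}
Then $\varphi$ extends to a homeomorphism
$h\colon\overline\B\to\overline\B$ of class $W^{1,q}(\B,\R^3)$. Moreover,
$h$ is locally Lipschitz in $\B$ and $\abs{h(z)}=\abs z$ for all $z$.
\end{theorem}

The extension statement for $q>1$ is \cite[Theorem~1.2]{HKO}. Our purpose is
to give a simple proof of it. We also recover the two applications found
there, \cite[Theorems~1.3 and~1.4]{HKO}.

\begin{theorem}\label{thm:sob}
Let $1\le p<\infty$ and $1\le q<\frac32p$. Every homeomorphism
$\varphi\colon\Sp\to\Sp$ in $W^{1,p}(\Sp,\R^3)$ extends to a homeomorphism of
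$\overline\B$ in $W^{1,q}(\B,\R^3)$.
\end{theorem}

The second application is a three-dimensional $L^1$-version of the
Beurling--Ahlfors theorem. A homeomorphism $H\in W^{1,1}_{\loc}(\B,\R^3)$ has
\emph{finite distortion} if, almost everywhere, either $J_H>0$ or $DH=0$.
Where $J_H>0$, its \emph{inner distortion} is
$K_I=\abs{D^\sharp H}^3/J_H^2$, with $D^\sharp H$ the cofactor matrix;
elsewhere $K_I=1$.

\begin{theorem}\label{thm:dist}
If an orientation-preserving homeomorphism $\varphi\colon\Sp\to\Sp$
satisfies~\eqref{eq:sum} with $q=3$, then $\varphi^{-1}$ extends to a
homeomorphism of $\overline\B$ with finite distortion and $K_I\in L^1(\B)$.
\end{theorem}

We keep the framework of~\cite{HKO}: the extension preserves levels, and it is
Lipschitz on the Whitney box over each dyadic square, with a constant
controlled by the lengths of nearby image curves. The difficulty is to fill in
the boxes. In~\cite{HKO} the grids are displaced and their images are replaced
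by polygons. The polygons are then deformed into one another, the levels are
filled with shortest curves, whose dependence on the level is estimated case
by case, and the resulting monotone map is perturbed into a homeomorphism.

We replace all of these steps by the formula
\[
g(tv)=c_t(g(v)),\qquad 0\le t\le 1,
\]
which extends a map $g$ from the boundary of a square or cube to its interior.
If the target is a convex set containing $0$ and $c_t(a)=ta$, this is the cone
construction behind Alexander's trick~\cite{Al}. Lemma~\ref{lem:contr}
provides a substitute for the dilations in an arbitrary Jordan domain with
rectifiable boundary. Its proof uses four textbook facts about the Riemann map
$f$ and one monotone quantity.

That lemma has several antecedents. Correcting $f$ by a self-map of the disk to
obtain Lipschitz bounds is the method of Kovalev~\cite{Ko}, to whom
Lemma~\ref{lem:cone}(a) is due. Closer still is the theorem of
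Bishop~\cite{Bi}, based on Sullivan's convex hull theorem, that $f$ factors into
a quasiconformal self-map of the disk and a map with derivative bounded away
from zero. This factorization suggested our parametrization $P$. The smoothing
of $\log\abs{f'}$ that we use is a continuous analogue of Makarov's Bloch
martingale~\cite{Ma}. The heat kernel was used to extend homeomorphisms of the
line by Fefferman, Kenig and Pipher~\cite{FKP}, and flows driven by the heat
equation were used to produce contractions by Kim and Milman~\cite{KM}. Our
proofs do not rely on any of these results.

\section{Contracting a Jordan domain}\label{sec:contr}

Unless stated otherwise, $C$ denotes an absolute constant which may change from
line to line, and $\approx$ means that the ratio of the two sides lies between
$1/C$ and $C$.

Let $\Y\subset\C$ be a bounded Jordan domain with
$\ell=\Hm(\partial\Y)<\infty$, and let $f$ map $\D$ conformally onto $\Y$. We
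use the following classical results; see \cite[Chapters~1, 2 and~6]{Po} and
\cite[Chapters~2 and~3]{Du}.
\begin{enumerate}[(F1)]
\item (Carath\'eodory) $f$ extends to a homeomorphism
$\overline\D\to\overline\Y$.
\item (Koebe) $(1-\abs z^2)\abs{f''(z)/f'(z)}\le6$ in $\D$.
\item (Riesz) As $r\to1$, the functions $f'(re^{ix})$ converge in
$L^1(0,2\pi)$ to a function $f'(e^{ix})$, and $\abs{f'(e^{ix})}\,dx$ is the
arc length element of the curve $f(e^{ix})$.
\item (Hardy) If $f'(z)=\sum a_nz^n$, then $\sum\abs{a_n}/(n+1)\le\ell/2$. In
particular, $M(r)=\max_{\abs z=r}\abs{f'(z)}$ satisfies
$\int_0^1M(r)\,dr\le\ell/2$.
\end{enumerate}

\begin{lemma}\label{lem:contr}
There are a homeomorphism $P\colon\overline\D\to\overline\Y$ and an increasing
homeomorphism $\lambda\colon[0,1]\to[0,1]$ such that the maps
\[
c_t(a)=P\big(\lambda(t)P^{-1}(a)\big),\qquad a\in\overline\Y,\quad 0\le t\le1,
\]
satisfy
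\begin{equation}\label{eq:time}
\abs{c_t(a)-c_{t'}(a)}\le C\ell\,\abs{t-t'}
\end{equation}
and
\begin{equation}\label{eq:space}
\abs{c_t(a)-c_t(a')}\le Ct\,\length(\gamma)
\end{equation}
whenever $\gamma$ is a path from $a$ to $a'$ that lies entirely in $\Y$ or
entirely in $\partial\Y$.
\end{lemma}

The choice $P=f$ fails near an inward corner, where the images of neighboring
radii spread apart as they leave the boundary. We keep the images of the
circles and bend the radii so that this does not happen.

\begin{proof}
\emph{Step 1. Smoothing $\log\abs{f'}$.}
The function $b(w)=\log f'(e^{iw})$ is holomorphic and $2\pi$-periodic in the
upper half-plane. By (F2),
\begin{equation}\label{eq:bloch}
\abs{b'(x+iy)}\le\frac3{\sinh y}\le\frac3y .
\end{equation}
Let $G(\zeta)=(2\pi)^{-1/2}e^{-\zeta^2/2}$. For $x\in\R$ and $y>0$ put
\[
u(x,y)=\re\int_{\R+i}b(x+y\zeta)\,G(\zeta)\,d\zeta .
\]
Each derivative of $b$ is bounded on horizontal strips away from the real axis,
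so $u$ is smooth and we may differentiate under the integral sign. We have
\begin{equation}\label{eq:u}
\abs{u(x,y)-\re b(x+iy)}\le C,\qquad y\abs{u_x}\le C,\qquad u_y=y\,u_{xx}.
\end{equation}
Indeed, $\int_{\R+i}G\,d\zeta=1$ by Cauchy's theorem, and for $\zeta\in\R+i$
the bound~\eqref{eq:bloch} gives
$\abs{b(x+y\zeta)-b(x+iy)}\le3\abs{\re\zeta}$ and
$y\abs{b'(x+y\zeta)}\le3$. This proves the two inequalities. The identity
follows from $\zeta G=-G'$ and an integration by parts.

\smallskip
\emph{Step 2. Bending the radii.}
For $\theta\in\R$ let $\xi(\theta,y)$ solve the ordinary differential equation
\[
\xi_y=-y\,u_x(\xi,y),\qquad \xi(\theta,1)=\theta .
\]
The right-hand side is smooth, bounded, and $2\pi$-periodic in $\xi$. Hence
$\xi$ is smooth on $\R\times(0,\infty)$, with $\xi_\theta>0$,
$\abs{\xi_y}\le C$ and $\xi(\theta+2\pi,y)=\xi(\theta,y)+2\pi$, and it extends
continuously to $y=0$. The function
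$W(\theta,y)=\xi_\theta\,e^{u(\xi,y)}$ is nonincreasing in $y$, because
\begin{equation}\label{eq:mono}
\partial_y\log W=-y\,u_{xx}+u_y+u_x\xi_y=-y\,u_x^2\le0 .
\end{equation}
Set
\[
F(\theta,y)=f(e^{i\xi-y}),\qquad \rho(\theta,y)=\abs{f'(e^{i\xi-y})}.
\]
By~\eqref{eq:u} we have $W\approx\rho\,\xi_\theta$. Since $\xi_y$ is real and
bounded, it follows that for $y>0$
\begin{equation}\label{eq:dF}
\abs{dF}=e^{-y}\rho\,\abs{\xi_\theta\,d\theta+(\xi_y+i)\,dy}
\approx e^{-y}\big(W\abs{d\theta}+\rho\,\abs{dy}\big).
\end{equation}

\smallskip
\emph{Step 3. The boundary.}
Fix $\alpha<\beta\le\alpha+2\pi$. For $y\ge0$, the curve $F(\theta,y)$,
$\alpha\le\theta\le\beta$, has length
\[
\Lambda(y)=e^{-y}\int_{\xi(\alpha,y)}^{\xi(\beta,y)}\abs{f'(e^{ix-y})}\,dx,
\]
and $\Lambda(y)\to\Lambda(0)$ as $y\to0$ by (F3). For $0<y\le s$,
\eqref{eq:mono} and~\eqref{eq:dF} give $\Lambda(s)\le Ce^{y-s}\Lambda(y)$.
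Therefore
\begin{equation}\label{eq:arc}
0<\Lambda(s)\le Ce^{-s}\Lambda(0),\qquad s>0 .
\end{equation}
In particular $\xi(\alpha,0)<\xi(\beta,0)$. Thus
$e^{i\theta}\mapsto e^{i\xi(\theta,y)}$ is a homeomorphism of the unit circle
for every $y\ge0$.

\smallskip
\emph{Step 4. Definition of $P$ and $\lambda$.}
Let $\kappa(y)=\int_0^y\tanh^3(\eta/2)\,d\eta$. Then
$y-C\le\kappa(y)\le y$ and $(\log\kappa')'=3/\sinh y$. Consequently
\begin{equation}\label{eq:rho}
\frac{\rho(\theta,\hat y)}{\rho(\theta,y)}\le
C\,\frac{\kappa'(\hat y)}{\kappa'(y)},\qquad 0<y\le\hat y .
\end{equation}
To see this, integrate~\eqref{eq:bloch} vertically from $\xi(\theta,y)+iy$ up
to height $\hat y$, and then horizontally to $\xi(\theta,\hat y)+i\hat y$. The
horizontal segment has length at most $C\hat y$, so it contributes at most $C$.
Define
\[
P\big(e^{i\theta-\kappa(y)}\big)=F(\theta,y),\qquad P(0)=f(0).
\]
By Step~3 and (F1), $P$ is a homeomorphism of $\overline\D$ onto
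$\overline\Y$.

Next let $A=\int_0^1(M(r)+\ell)\,dr$, so that $A\le\frac32\ell$ by (F4). The
relation
\[
t=\frac1A\int_0^{e^{-s}}\big(M(r)+\ell\big)\,dr
\]
is a decreasing bijection between $s\in[0,\infty]$ and $t\in[0,1]$, and
$e^{-s}\le\frac32t$. We put $\lambda(t)=e^{-\kappa(s)}$. With these
definitions,
\[
c_t\big(F(\theta,y)\big)=F(\theta,\hat y),\qquad\text{where }
\kappa(\hat y)=\kappa(y)+\kappa(s).
\]
For $0<t<1$ we have $\hat y\ge\max(y,s)$ and
$\hat y\ge\kappa(\hat y)\ge y+s-C$. Hence
\begin{equation}\label{eq:yhat}
e^{y-\hat y}\le Ct,\qquad
\frac{\partial\hat y}{\partial y}=\frac{\kappa'(y)}{\kappa'(\hat y)},\qquad
\frac{\partial\hat y}{\partial s}=\frac{\kappa'(s)}{\kappa'(\hat y)}\le1 .
\end{equation}

\smallskip
\emph{Step 5. The estimates.}
By continuity it suffices to consider $0<t<1$. Since $M$ is nondecreasing,
\eqref{eq:dF} and~\eqref{eq:yhat} give
\[
\abs{\partial_sF(\theta,\hat y)}\le Ce^{-\hat y}\rho(\theta,\hat y)
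\le Ce^{-s}M(e^{-s})\le CA\,\Big|\frac{dt}{ds}\Big| .
\]
This proves~\eqref{eq:time}.

For fixed $t$ and $y>0$, we use~\eqref{eq:dF} and~\eqref{eq:yhat}, and then
\eqref{eq:mono} and~\eqref{eq:rho}, to obtain
\begin{align*}
\abs{d(c_t\circ F)}
&\le Ce^{-\hat y}\Big(W(\theta,\hat y)\abs{d\theta}
 +\rho(\theta,\hat y)\frac{\kappa'(y)}{\kappa'(\hat y)}\abs{dy}\Big)\\
&\le Ce^{-\hat y}\big(W(\theta,y)\abs{d\theta}+\rho(\theta,y)\abs{dy}\big)
\le Ct\,\abs{dF}.
\end{align*}
So $\abs{Dc_t}\le Ct$ in $\Y\setminus\{f(0)\}$. As $c_t$ is continuous, it is
locally $Ct$-Lipschitz in $\Y$, which gives~\eqref{eq:space} for paths in $\Y$.
A path in $\partial\Y$ from $a$ to $a'\ne a$ covers one of the two arcs between
these points. Since $c_t(F(\theta,0))=F(\theta,s)$, in this case
\eqref{eq:space} follows from~\eqref{eq:arc}.
\end{proof}

\section{Extension to squares and boxes}\label{sec:cone}

\begin{lemma}\label{lem:cone}
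Let $Y$ be a closed topological disk in the plane or in a hemisphere of $\Sp$,
with boundary curve $\partial Y$. Let $Q$ be a closed square, let $I$ be a
closed interval half as long as a side of $Q$, and let $U=Q\times I$.
\begin{enumerate}[\rm(a)]
\item Every $L$-Lipschitz homeomorphism $g\colon\partial Q\to\partial Y$
extends to a $CL$-Lipschitz homeomorphism $Q\to Y$.
\item Let $g\colon\partial U\to Y$ be $L$-Lipschitz. Suppose that
$g(\cdot,\tau)$ maps $\partial Q$ homeomorphically onto $\partial Y$ for all
$\tau\in I$, and maps $Q$ homeomorphically onto $Y$ when $\tau$ is an endpoint
of $I$. Then $g$ extends to a $CL$-Lipschitz map $U\to Y$ such that
$g(\cdot,\tau)\colon Q\to Y$ is a homeomorphism for all $\tau\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Stereographic projection is bi-Lipschitz on a hemisphere, so we may assume that
$Y=\overline\Y$ for a Jordan domain $\Y\subset\C$. After an affine change of
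variables we may also assume that $Q=[-1,1]^2$ and $I=[-1,1]$. Then
$\ell=\Hm(\partial\Y)\le8L$. Let $X=Q$ in case (a) and $X=U$ in case (b). With
$c_t$ from Lemma~\ref{lem:contr}, define
\[
g(tv)=c_t(g(v)),\qquad v\in\partial X,\quad 0\le t\le1 .
\]
This is a continuous extension, since $c_1$ is the identity and $c_0$ is
constant.

\emph{The Lipschitz bound.} Let $v$ and $v'$ lie in the same open face of $X$
(an open side, in case (a)). The image of the segment $[v,v']$ has length at
most $L\abs{v-v'}$. It lies in $\Y$ if the face is the top or the bottom of
$U$, and in $\partial\Y$ otherwise. By~\eqref{eq:time} and~\eqref{eq:space},
\[
\abs{g(tv)-g(t'v')}\le CL\big(t\abs{v-v'}+\abs{t-t'}\big)
\le CL\,\abs{tv-t'v'},
\]
where the last step uses that $t$ and $t'$ are the maximum norms of $tv$ and
$t'v'$. Thus $g$ is $CL$-Lipschitz on the closed cone over each face, and
therefore on the convex set $X$.

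\emph{Bijectivity.} The map $\tilde g=P^{-1}\circ g$ satisfies
$\tilde g(tv)=\lambda(t)\tilde g(v)$. In case (a), it sends each curve
$t\,\partial Q$ bijectively onto the circle of radius $\lambda(t)$ about $0$.
In case (b), the same is true of $\tilde g(\cdot,\tau)$ for
$\abs\tau<t\le1$. The remaining square $\abs\tau Q\times\{\tau\}$ is the top or
the bottom of $U$ scaled by $\abs\tau$, so it is sent bijectively onto the
closed disk of radius $\lambda(\abs\tau)$. In both cases we obtain continuous
bijections $Q\to\overline\D$.
\end{proof}

\section{The 3D extension, proof of Theorem~\ref{thm:main}}\label{sec:3d}

Write $\chi=\varphi\circ\Phi$ and $\ell(Q)=\Hm(\chi(\partial Q))$. These
lengths are finite by~\eqref{eq:sum}. Choose $m\ge1$ so large that $\chi(Q)$
lies in a hemisphere for every $Q\in\Dy_m$, and let
$I_k=[2^{-k-1},2^{-k}]$. We construct a map
$g\colon\Sigma\times(0,2^{-m}]\to\Sp$ on the boxes $Q\times I_k$, where
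$Q\in\Dy_k$ and $k\ge m$. We treat their walls first, then their horizontal
faces, then their interiors.

\smallskip
\emph{Step 1. The walls.}
Let $e$ be a side of a square in $\Dy_k$, and let
$\gamma_e\colon[0,\ell_e]\to\chi(e)$ be an arc length parametrization. Consider
the homeomorphism $\gamma_e^{-1}\circ\chi\colon e\to[0,\ell_e]$. Let $\sigma_1$
be its affine interpolation at the endpoints of $e$, and $\sigma_0$ its
piecewise affine interpolation at the endpoints and the midpoint. On
$e\times I_k$ define
\[
g\big(x,2^{-k-1}(1+\mu)\big)
=\gamma_e\big(\mu\sigma_1(x)+(1-\mu)\sigma_0(x)\big),\qquad 0\le\mu\le1 .
\]
This map is $C2^k\ell_e$-Lipschitz. Each $g(\cdot,\tau)$ is a homeomorphism
$e\to\chi(e)$ that agrees with $\chi$ at the endpoints. On the top of the wall
it has constant speed. On the bottom it agrees with $\chi$ at the midpoint and
has constant speed on each half of $e$. Hence the definitions on any two walls
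agree where the walls meet.

\smallskip
\emph{Step 2. The horizontal faces.}
For $Q\in\Dy_k$, Step~1 gives a $C2^k\ell(Q)$-Lipschitz homeomorphism
$g(\cdot,2^{-k})\colon\partial Q\to\chi(\partial Q)$. By
Lemma~\ref{lem:cone}(a) we extend it to a $C2^k\ell(Q)$-Lipschitz
homeomorphism $Q\to\chi(Q)$.

\smallskip
\emph{Step 3. The boxes.}
Let $Q\in\Dy_k$, and let $\ell^*(Q)$ be the sum of $\ell(Q')$ over the four
children $Q'\in\Dy_{k+1}$ of $Q$. Note that $\ell(Q)\le\ell^*(Q)$. The boundary
of $Q\times I_k$ consists of four walls, the top face, and the top faces of the
four boxes below. So $g$ is already defined there and is
$C2^k\ell^*(Q)$-Lipschitz. On the bottom, $g$ maps each vertex, open side and
open square of generation $k+1$ bijectively onto its image under $\chi$, and
hence it maps $Q$ homeomorphically onto $\chi(Q)$. Thus
Lemma~\ref{lem:cone}(b) applies with $Y=\chi(Q)$, and it extends $g$ so that
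\begin{equation}\label{eq:box}
g\ \text{ is $C2^k\ell^*(Q)$-Lipschitz on }Q\times I_k .
\end{equation}

\smallskip
\emph{Step 4. Conclusion.}
For $\tau\in I_k$, the map $g(\cdot,\tau)$ takes each vertex, open side and
open square of generation $k$ bijectively onto its image under $\chi$.
Therefore it is a bijection $\Sigma\to\Sp$, and
\[
\abs{g(x,\tau)-\chi(x)}\le\max_{Q\in\Dy_k}\diam\chi(Q).
\]
The right-hand side tends to $0$ as $k\to\infty$. So setting $g(x,0)=\chi(x)$,
and $g(x,\tau)=g(x,2^{-m})$ for $\tau\ge2^{-m}$, makes $g$ continuous on
$\Sigma\times[0,1]$. Define
\[
h\big((1-\tau)\Phi(x)\big)=(1-\tau)\,g(x,\tau),\qquad
x\in\Sigma,\quad 0\le\tau\le1 .
\]
This map is continuous, equals $\varphi$ on $\Sp$, and takes each sphere about
the origin bijectively onto itself. It is therefore a homeomorphism of
$\overline\B$.

On the ball $\{\abs z\le1-2^{-m}\}$, $h$ is the radial extension of a Lipschitz
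map, so it is Lipschitz. On the remaining shell the coordinates $(x,\tau)$ are
bi-Lipschitz. By~\eqref{eq:box}, $h$ is locally Lipschitz in $\B$ and, with $C$
now depending on $q$ and $\Phi$,
\begin{align*}
\int_{\{1-2^{-m}<\abs z<1\}}\abs{Dh}^q
&\le C\sum_{k\ge m}\sum_{Q\in\Dy_k}2^{-3k}\big(1+2^k\ell^*(Q)\big)^q\\
&\le C+C\sum_{k>m}2^{k(q-3)}\sum_{Q\in\Dy_k}\ell(Q)^q<\infty .
\end{align*}
This proves Theorem~\ref{thm:main}.\qed

\section{Applications, proofs of Theorems~\ref{thm:sob} and~\ref{thm:dist}}

\begin{proof}[Proof of Theorem~\ref{thm:sob}]
We may assume that $p<q<\frac32p$. Fix a bi-Lipschitz homeomorphism
$\Phi\colon\Sigma\to\Sp$. We show that~\eqref{eq:sum} holds with $R\circ\Phi$
in place of $\Phi$ for almost every rotation $R$. Here $C$ may depend on $p$
and $\Phi$.

For $Q\in\Dy_k$, the curve $\Gamma=\Phi(\partial Q)$ has length at most
$C2^{-k}$. Put $\ell_R(Q)=\Hm(\varphi(R\Gamma))$; this is a lower
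semicontinuous function of $R$. Choose smooth maps $\varphi_n\colon\Sp\to\R^3$
that converge to $\varphi$ uniformly and in $W^{1,p}$. Lower semicontinuity of
length and H\"older's inequality give
\[
\ell_R(Q)^p\le C2^{-k(p-1)}\liminf_{n\to\infty}
\int_\Gamma\abs{D\varphi_n(Rz)}^p\,d\Hm(z).
\]
Integrating against the Haar probability measure of $SO(3)$, and using Fatou's
lemma and Fubini's theorem, we get
$\int\ell_R(Q)^p\,dR\le C2^{-kp}\|D\varphi\|_p^p$. Since $p/q<1$ and $\Dy_k$
has $6\cdot4^k$ members,
\[
\int\Big(\sum_{k\ge1}2^{k(q-3)}\sum_{Q\in\Dy_k}\ell_R(Q)^q\Big)^{p/q}dR
\le C\|D\varphi\|_p^p\sum_{k\ge1}2^{k(2-3p/q)}<\infty .
\]
Theorem~\ref{thm:main} now applies.
\end{proof}

\begin{remark}
The same argument extends a homeomorphism
$\varphi\in W^{1,p}_{\loc}(\R^2,\R^2)$ of the plane onto itself to a
homeomorphism of $\R^3$ in $W^{1,q}_{\loc}$, for $1\le q<\frac32p$. Averaging
over translations instead of rotations gives a dyadic grid for which the sum
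in~\eqref{eq:sum}, taken over the squares in any bounded set, is finite.
Construct $g$ as in Section~\ref{sec:3d}, with $\chi=\varphi$ and $m=1$, and
put $h(x,\tau)=(g(x,\abs\tau),\tau)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
Let $h\in W^{1,3}(\B,\R^3)$ be the extension from Section~\ref{sec:3d}. We
first show that $J_h>0$ almost everywhere. Call a map \emph{nonsingular} if
preimages of null sets are null, with respect to length, area or volume as
appropriate.

In the proof of Lemma~\ref{lem:contr}, $\lambda$ is a $C^1$-diffeomorphism of
$(0,1)$ and $P$ is a diffeomorphism on $\D\setminus\{0\}$. Moreover, $P$ is
absolutely continuous on $\partial\D$. Indeed, as $y\downarrow0$ the functions
$W(\cdot,y)$ increase to a limit $W_0$, which is integrable over a period by
(F3) and~\eqref{eq:dF}, and $\abs{F_\theta}\le CW_0$ for all $y>0$.

On the walls, $g(\cdot,\tau)$ has piecewise constant positive speed. Hence,
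whenever Lemma~\ref{lem:cone} is applied in Section~\ref{sec:3d}, the maps from
the curves $t\,\partial Q$ onto circles that occur in its proof are
nonsingular. By Fubini's theorem, the maps of Step~2 are nonsingular. The maps
$g(\cdot,\tau)$ of Step~3 are nonsingular for the same reason outside the
central square. On that square, $\tilde g$ is a rescaled composition of
$P^{-1}$ with maps from Step~2, so it is nonsingular too. Another application
of Fubini's theorem shows that $h$ is nonsingular. By the area formula,
$h(\{J_h=0\})$ is a null set, so $J_h\ne0$ almost everywhere. The sign is
positive because $h$ preserves orientation.

By~\cite{CHM}, the inverse of a homeomorphism of finite distortion in
$W^{1,2}_{\loc}(\B,\R^3)$ belongs to $W^{1,1}_{\loc}$ and has finite
distortion. This applies to $H=h^{-1}$. Since $h$ is locally Lipschitz, almost
every point of $\B$ has the form $h(z)$ with $h$ differentiable at $z$ and
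$J_h(z)>0$. There $DH(h(z))=Dh(z)^{-1}$, and so
$K_I(h(z))=\abs{Dh(z)}^3/J_h(z)$. As in~\cite{HKO}, a change of variables now
gives $\int_\B K_I=\int_\B\abs{Dh}^3<\infty$.
\end{proof}

\end{document}
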